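\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\U}{{\mathbf U}} \nc{\kk}{{\mathbf k}} \nc{\ff}{{\mathbf f}}
\nc{\Z}{{\mathbf Z}} \nc{\Q}{{\mathbf Q}} \nc{\CC}{{\mathbf C}}
\nc{\g}{{\mathfrak g}} \nc{\A}{{\mathcal A}} \nc{\D}{{\mathcal D}}
\nc{\W}{{\mathbb W}} \nc{\ten}{\otimes} \nc{\si}{{\frac\infty2}}
\nc{\ch}{\operatorname{ch}} \nc{\hgt}{\operatorname{ht}}
\nc{\gr}{\operatorname{gr}} \nc{\Hom}{\operatorname{Hom}}
\nc{\Tor}{\operatorname{Tor}} \nc{\Ext}{\operatorname{Ext}}
\nc{\Inv}{\operatorname{Inv}} \nc{\Cas}{\operatorname{Cas}}
\nc{\ssn}{\subsection{}} \nc{\sssn}{\subsubsection{}}
\nc{\Lemma}{{\bf Lemma:}\ } \nc{\Theorem}{{\bf Theorem:}\ }
\nc{\Prop}{{\bf Proposition:}\ } \nc{\Cor}{{\bf Corollary:}\ }
\nc{\Def}{{\bf Definition:}\ } \nc{\Rem}{{\bf Remark:}\ }
\nc{\dok}{{\bf Proof.}\ }

\title[Quantum semi-infinite BGG resolutions]{Semi-infinite BGG resolutions
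for quantum Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Feigin and Frenkel [FF] resolved the integrable simple modules over an
untwisted affine Lie algebra by two-sided complexes of Wakimoto modules. These
complexes compute the semiinfinite homology of the infinitely twisted nilpotent
subalgebra. Arkhipov [Ar1] obtained them as limits of twisted BGG resolutions,
and Arakawa [A] extended his method to admissible modules. For quantum groups
the ordinary BGG resolution of an integrable module is known, see Malikov [M]
and, for all complex $q$ other than roots of unity, Heckenberger and Kolb [HK].
Free field modules were written down in type $A$ in [AOS], and a BRST complex
for $\widehat{\mathfrak{sl}}_2$ was studied in [Ko]. In [Ar2] Arkhipov computed
the semiinfinite homology of integrable simple modules over untwisted affine
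quantum groups over $\Q(v)$. He passed to the limit on the level of homology
only, and left open the construction of a quantum semi-infinite BGG resolution.

\ssn
We construct this resolution, in a setting considerably wider than that of
[Ar2]. Let $\U$ be the quantum group of any symmetrizable Kac--Moody algebra
$\g$, over any field $\kk$, with $q$ not a root of unity. Let $\prec$ be any
translation invariant total order on the root lattice. We define a subalgebra
$A\subset\U$ quantizing $\bigoplus_{\beta\prec0}\g_\beta$ and $\U$-modules
$\W(\mu)$, the quantum Wakimoto modules, which are semiregular over $A$.

Let $\lambda$ be a regular dominant weight (see \ref{dominant}), not
necessarily integral. Denote by $W_\lambda$ its integral Weyl group and by
$\ell_\prec$ the length function on $W_\lambda$ twisted by $\prec$. The main
result, Theorem~\ref{main}, gives a complex of $\U$-modules
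$$
\ldots\to C_{1}\to C_0\to C_{-1}\to\ldots,\qquad
C_n=\bigoplus_{x\in W_\lambda,\ \ell_\prec(x)=n}\W(x\cdot\lambda),
$$
unique up to isomorphism, whose only homology is the simple module $L(\lambda)$
in degree $0$. In the affine case it is the limit of twisted BGG resolutions
(Corollary~\ref{limit}). As a consequence (Corollary~\ref{final}),
$$
\Tor^A_{\si+n}(\kk,L(\lambda))=
\bigoplus_{x\in W_\lambda,\ \ell_\prec(x)=n}\kk(x\cdot\lambda).
$$
The main theorem of [Ar2] is this formula for $\g$ untwisted affine,
$\kk=\Q(v)$, integral $\lambda$ and one particular order. Our weights include
all admissible ones, so we also obtain the quantum analogue of Arakawa's
resolutions. The proof works for $U(\g)$ as well. For $\g$ of indefinite type
the result appears to be new even there.

\ssn
In indefinite type an order may cut the cone of positive imaginary roots. It is
then not a limit of Weyl chambers, and the twisting functors of [Ar1], [Ar2],
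[A] do not reach it. We define $\W(\mu)$ instead by reordering the exceptional
set of Verma modules in the derived category. The point is that for a
translation invariant order the resulting objects are modules.

Mutations of exceptional sets are due to Bondal [Bo]. They were applied in
representation theory by Bezrukavnikov [Bz] and, in connection with wall
crossing, by Webster [We]. Our construction of $A$ is of the kind familiar from
slope subalgebras [Ng] and from triangular decompositions of coideal
subalgebras [Kh]. The functions $\ell_\prec$ are Dyer's [D]. The
characterization of Wakimoto modules by their restriction to $A$ is modelled on
[FF], [A], and our use of translation functors follows Jantzen [J2] and
Kashiwara and Tanisaki [KT].

\ssn
The second section contains the combinatorics of twisted lengths. In the third
we construct $A$ and its semiregular modules. The fourth section treats
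mutations of Verma modules over $\U$ and over $A$ simultaneously. In the fifth
we compare the two cases, obtain the Wakimoto modules, and prove a linkage
principle for them by moving the order. In the sixth we compute their
multiplicities in $L(\lambda)$. The resolution is assembled in the seventh
section.

\section{Notations and combinatorics of twisted lengths}

\subsection{Root data.}
Let $\g$ be a symmetrizable Kac--Moody algebra, see [K]. Fix dual lattices $P$
and $P^\vee$ such that the simple roots $\alpha_i\in P$, $i\in I$, are linearly
independent and the simple coroots are part of a basis of $P^\vee$. Choose
fundamental weights $\omega_i\in P$ and put $\rho=\sum\omega_i$. Fix a symmetric
form on $P\ten\CC$ with $(\alpha_i,\mu)=d_i\langle\alpha_i^\vee,\mu\rangle$,
where $d_i\in\Z_{>0}$. It is invariant under the Weyl group $W$. Put
$w\cdot\mu=w(\mu+\rho)-\rho$.

Let $R\supset R^+$ be the roots and the positive roots, $m_\beta$ their
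multiplicities, $Q$ the root lattice, $Q^+=\sum\Z_{\ge0}\alpha_i$, and $\hgt$
the height. We write $\mu\le\mu'$ if $\mu'-\mu\in Q^+$. Recall that real roots
are primitive in $Q$, that $(\gamma,\gamma)\le0$ for imaginary roots $\gamma$,
and that the set of positive imaginary roots is $W$-stable.

\sssn
Fix a field $\kk$, a group $\Z\subset\Gamma\subset\CC$ and an injective
homomorphism $\Gamma\to\kk^\times$, $a\mapsto q^a$. By a {\em weight} we mean an
element of $\Hom(P^\vee,\Gamma)$. For $\Gamma=\Z$ the assumption says just that
$q$ is not a root of unity. Larger $\Gamma$ allow nonintegral weights.

\subsection{Integral Weyl groups.}
For a weight $\lambda$ let $R_\lambda$ be the set of real roots $\beta$ with
$\langle\beta^\vee,\lambda\rangle\in\Z$, and let $R^+_\lambda=R_\lambda\cap
R^+$. Let $\Pi_\lambda$ be the set of those $\beta\in R_\lambda^+$ for which
$s_\beta$ permutes $R^+_\lambda\setminus\{\beta\}$. The group $W_\lambda$
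generated by the $s_\beta$, $\beta\in R_\lambda$, is a Coxeter group with simple
reflections $s_\beta$, $\beta\in\Pi_\lambda$, see e.~g.~[KT, \S2]. If
$x=s_{\beta_1}\cdots s_{\beta_r}$ is reduced, the roots
$\gamma_j=s_{\beta_1}\cdots s_{\beta_{j-1}}(\beta_j)$ are the distinct elements
of $\Inv(x)=\{\gamma\in R^+_\lambda\mid x^{-1}\gamma\notin R^+\}$, and
\begin{equation}\label{drop}
\xi-x\xi=\sum_j\langle\beta_j^\vee,\xi\rangle\gamma_j
\quad\text{for every weight }\xi.
\end{equation}

\sssn\label{dominant}
\Def A weight $\mu$ is {\em good} if $(\mu+\rho,\gamma)\notin\Q_{\le0}$ for
every positive imaginary root $\gamma$. A weight $\lambda$ is {\em regular
dominant} if it is good and $\langle\beta^\vee,\lambda+\rho\rangle>0$ for all
$\beta\in R^+_\lambda$.

The dot action preserves goodness. Dominant weights in $P$ are regular dominant,
and so are the admissible weights of affine algebras [KW].

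\subsection{Orders.}\label{orders}
An {\em order} will mean a translation invariant total order $\prec$ on $Q$. It
induces a total order on each coset of $Q$. An order is {\em standard} if all
positive roots are $\succ0$. Any real linear functional that is injective on $Q$
defines an order. In the untwisted affine case the {\em semi-infinite} order
compares first the finite parts, by a standard order of the finite root lattice,
and then the coefficients of $\delta$. For $x\in W_\lambda$ put
$$
\ell_\prec(x)=\sharp\{\gamma\in\Inv(x)\mid\gamma\succ0\}
-\sharp\{\gamma\in\Inv(x)\mid\gamma\prec0\}.
$$
For the semi-infinite order and integral $\lambda$ this is the semi-infinite
length.

\sssn\label{length}
\Lemma (cf.~[D]) Let $\lambda$ be regular dominant, $x\in W_\lambda$.

(i) If $\beta\in R_\lambda$ and $s_\beta x\cdot\lambda\prec x\cdot\lambda$, then
$\ell_\prec(s_\beta x)>\ell_\prec(x)$.

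(ii) If $s$ is a simple reflection of $W_\lambda$ and $xs\cdot\lambda\prec
x\cdot\lambda$, then $\ell_\prec(xs)=\ell_\prec(x)+1$.

\dok
Choose the sign of $\beta$ so that $x^{-1}\beta\in R^+$. The hypothesis of (i)
then says that $\beta\succ0$. Let $\epsilon(\gamma)=\pm1$ be the sign of
$\gamma$ for $\prec$, and $p_x(\gamma)$ the sign of $\hgt x^{-1}\gamma$. We have
$4\ell_\prec(x)=\sum_{\gamma\in R_\lambda}
\epsilon(\gamma)(p_1(\gamma)-p_x(\gamma))$. Hence
$$
8\bigl(\ell_\prec(s_\beta x)-\ell_\prec(x)\bigr)=\sum_{\gamma\in R_\lambda}
\bigl(\epsilon(\gamma)-\epsilon(s_\beta\gamma)\bigr)
\bigl(p_x(\gamma)-p_x(s_\beta\gamma)\bigr).
$$
Each of the two factors vanishes or has the sign of
$\langle\beta^\vee,\gamma\rangle$, and the term $\gamma=\beta$ is positive. This
proves (i). Part (ii) follows, because $\Inv(x)$ and $\Inv(xs)$ differ by one
element.\qed

\section{Quantum groups and their twisted nilpotent subalgebras}

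\subsection{Standard facts.}
Let $\U$ be the Hopf algebra over $\kk$ on generators $E_i,F_i$ and $K_y$,
$y\in P^\vee$, defined as in [L, 3.1] with $q$ in place of $v$. Thus the
subalgebras generated by the $E_i$ and by the $F_i$ are the quotients of free
algebras by the radical of the canonical pairing. The quantum Serre relations
hold in them, and over $\Q(v)$ they are defining relations [L, 33.1]. Put
$K_{\alpha_i}=K_{d_i\alpha_i^\vee}$ and extend this multiplicatively to
$K_\gamma$, $\gamma\in Q$. With $e_i=K_{\alpha_i}^{-1}E_i$ we have
$$
\Delta(F_i)=F_i\ten K_{\alpha_i}^{-1}+1\ten F_i,\qquad
\Delta(e_i)=e_i\ten K_{\alpha_i}^{-1}+1\ten e_i .
$$
Let $\U^-$, $\U^0$, $\U^+$ be generated by the $F_i$, the $K_y$ and the $e_i$
respectively. Note that we use $e_i$ here, not $E_i$. An element $u\in\U^\pm$
of weight $\pm\gamma$ is said to have {\em degree} $|u|=\gamma\in Q^+$.

All $\U$-modules are sums of weight spaces, $K_y$ acting on weight $\mu$ by
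$q^{\langle y,\mu\rangle}$. Let $M(\mu)$ be the Verma module and $L(\mu)$ its
simple quotient. We use the following facts. Their proofs in [L, Chapters 1, 3,
4, 6] and [J1, Chapters 2, 4, 6] are valid over $\kk$.

\sssn\label{pairing}
Multiplication gives $\U\cong\U^-\ten\U^0\ten\U^+$. There is a pairing $\varphi$
between the algebras generated by the $K_\gamma$ together with $\U^-$,
resp.~$\U^+$. It vanishes on elements of different degrees, satisfies
$\varphi(K_\gamma,K_{\gamma'})=q^{-(\gamma,\gamma')}$, and
\begin{equation}\label{double}
\sum\varphi(y_{(1)},x_{(1)})\,y_{(2)}x_{(2)}=
\sum x_{(1)}y_{(1)}\,\varphi(y_{(2)},x_{(2)}).
\end{equation}

\sssn\label{casimir}
Modules with weights in $\lambda_0-Q^+$ carry a functorial endomorphism $\Cas$,
the Casimir operator. It acts on a singular vector of weight $z$ by $q^{c(z)}$,
where $c(z)=(z+\rho,z+\rho)-(\lambda_0+\rho,\lambda_0+\rho)$.

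\sssn\label{rankone}
If $a=\langle\alpha_i^\vee,\mu+\rho\rangle\in\Z_{>0}$ and $u$ is a singular
vector of weight $\mu$, then $F_i^au$ is singular. It is zero if $F_i$ acts
locally nilpotently on the module. For the generator $v_\mu$ of $M(\mu)$, the
operator $F_i$ is locally nilpotent on $M(\mu)/\U F_i^av_\mu$. A module on which
$E_i$ and $F_i$ are locally nilpotent has $s_i$-invariant character.

\sssn\label{series}
Let a module have finite dimensional weight spaces and weights in
$\lambda_0-Q^+$. Then for each $z$ it has a {\em local composition series}: a
finite filtration whose quotients either are simple or have no weights $\ge z$
(see [K, Lemma 9.6]).

\subsection{Factorizations.}
Let $\ff$ be $\U^-$ or $\U^+$. For $y\in\ff$ we have $\Delta(y)=\sum y'\ten
K_{|y'|}^{-1}y''$ with homogeneous $y',y''\in\ff$. Put $r(y)=\sum y'\ten y''$.
The map $r$ is coassociative and counital. Moreover $r(y_1y_2)$ is the sum of
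the terms $y_1'y_2'\ten y_1''y_2''$, each multiplied by a power of $q$ that
depends only on the degrees.

Fix an order. Let $\ff'$ consist of the $y$ such that all left factors in $r(y)$
have degree $\succeq0$. Let $\ff''$ consist of the $y$ such that all right
factors have degree $\preceq0$. These are graded subalgebras, with degrees
$\succeq0$ and $\preceq0$ respectively. By coassociativity
$r(\ff')\subset\ff'\ten\ff$.

\sssn\label{factor}
\Lemma Both multiplication maps $\ff'\ten\ff''\to\ff$ and $\ff''\ten\ff'\to\ff$
are bijective.

\dok
For homogeneous $y\ne0$ let $m(y)$ be the $\prec$-least degree of a left factor
in $r(y)$, and let $\operatorname{in}(y)$ be the corresponding component of
$r(y)$. A component of $(r\ten1)r(y)=(1\ten r)r(y)$ of degree $(a,b,c)$ vanishes
unless $a\succeq m(y)$ and $a+b\succeq m(y)$. Taking $a+b=m(y)$, and then
$a=m(y)$, we see that $\operatorname{in}(y)\in\ff''\ten\ff'$.

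Conversely, let $u\in\ff''$ and $b\in\ff'$ be homogeneous and nonzero. Then
$\operatorname{in}(u)=u\ten1$ and $\operatorname{in}(b)=1\ten b$. So
$\operatorname{in}(ub)$ and $\operatorname{in}(bu)$ equal $u\ten b$ up to powers
of $q$ depending only on the degrees. Filter each homogeneous component of $\ff$
by $m(y)$, and the tensor products by the degree of the factor from $\ff''$.
These filtrations are finite, and both maps are bijective on the associated
graded spaces.\qed

Apply this to an order for which the only elements $\prec0$ of $Q^+$ are the
multiples of $\alpha_i$. We find that $\U^-$ is free on either side over the
polynomial algebra $\kk[F_i]$. In particular $\U F_i^av_\mu\cong M(s_i\cdot\mu)$
in \ref{rankone}. The next two lemmas are well known for generic $q$. We include
the usual proofs because $\kk$ and $q$ are arbitrary.

\sssn\label{char}
\Lemma $\ch\U^\pm=\prod_{\beta\in R^+}(1-e^{\pm\beta})^{-m_\beta}$.

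\dok
By \ref{casimir} and \ref{series}, $1=\ch L(0)=\sum c_z\ch M(z)$, where $z\le0$,
$(z+\rho,z+\rho)=(\rho,\rho)$ and $c_0=1$. Thus $D:=e^\rho/\ch\U^-=\sum
c_ze^{z+\rho}$. The series $p=(1-e^{-\alpha_i})\ch\U^-$ is the character of
$M(0)/\U F_iv_0$. It is $s_i$-invariant, has finitely many terms on each
$\alpha_i$-string, and has only the term $1$ on the string through $0$. The same
then holds for $p^{-1}$. So $D=(e^\rho-e^{\rho-\alpha_i})p^{-1}$ is
$s_i$-antiinvariant for each $i$.

Every $W$-orbit in the support of $D$ contains a dominant weight $z+\rho$. For
it the equation $(z,z+2\rho)=0$ forces $z=0$. Hence
$D=\sum_w\det(w)e^{w\rho}$, and the denominator identity [K, 10.4] applies. The
algebra $\U^+$ has the same graded dimension.\qed

\sssn\label{singular}
\Lemma If $\beta\in R^+$ is real and
$n=\langle\beta^\vee,\mu+\rho\rangle\in\Z_{>0}$, then $M(\mu)$ has a nonzero
singular vector of weight $\mu-n\beta$.

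\dok
Write $\beta=w\alpha_i$ and $\mu=w\cdot\kappa$, so that $ws_i$ is longer than
$w$ and $\langle\alpha_i^\vee,\kappa+\rho\rangle=n$. Suppose first that
$\kappa\in P$ is dominant. We find a singular vector of weight $ws_i\cdot\kappa$
in $M(w\cdot\kappa)$ by induction on the length of $w$. For $w=1$ take
$F_i^nv_\kappa$. Let $w=s_jw'$ with $w'$ shorter, and let $u\in
M(w'\cdot\kappa)$ be the vector already found. Both $w'(\kappa+\rho)$ and
$w's_i(\kappa+\rho)$ are positive on $\alpha_j^\vee$. Let $b$ be the second of
these values. Then $F_j^bu\neq0$ is singular, and by \ref{rankone} it lies in
the submodule $M(w\cdot\kappa)$.

In general, the existence of the vector is expressed by the vanishing of certain
minors. They are Laurent polynomials in the
$q^{\langle\alpha_j^\vee,\kappa\rangle}$, $j\ne i$. They vanish whenever all the
exponents lie in $\Z_{\ge0}$, hence identically.\qed

\subsection{Adapted subalgebras.}
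\sssn
\Def A subalgebra $A\subset\U$ is {\em adapted} to $\prec$ if $A=BN$ for graded
subalgebras $B\subset\U^-$ and $N\subset\U^+$ such that

(i) all weights of $B$ and $N$ are $\preceq0$;

(ii) $\U^-$ is a free left $B$-module and $\U^+$ is a free right $N$-module, on
homogeneous bases whose weights are $\succeq0$.

A power series with constant term $1$ has at most one factorization into two
such series with exponents $\preceq0$ and $\succeq0$. So Lemma~\ref{char} gives
\begin{equation}\label{chBN}
\ch B=\prod_{\beta\in R^+,\ \beta\succ0}(1-e^{-\beta})^{-m_\beta},\qquad
\ch N=\prod_{\beta\in R^+,\ \beta\prec0}(1-e^{\beta})^{-m_\beta},
\end{equation}
and the weights of the bases in (ii) are sums of roots $\succ0$. Therefore $A$
is adapted to every order that gives the roots the same signs. The defining
relations of $\U$ and the triangular decomposition show that for homogeneous
$x\in N$, $y\in B$
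\begin{equation}\label{comm}
xy\in q^{(|x|,|y|)}yx+\sum_{\gamma>0}B_{|y|-\gamma}N_{|x|-\gamma},
\end{equation}
where subscripts denote degrees. Hence $A\cong B\ten N\cong N\ten B$.

\sssn\label{exist}
\Prop Every order has an adapted subalgebra with $\Delta(B)\subset
B\ten\U^0\U^-$ and $\Delta(N)\subset N\ten\U^0\U^+$.

\dok
Let $B$ be the algebra $\ff'\subset\U^-$ for the order $\prec$, and let $N$ be
the algebra $\ff'\subset\U^+$ for the reverse order. Then (i) and the statement
on $\Delta$ are clear, and (ii) is Lemma~\ref{factor}. Apply (\ref{double}) to
homogeneous $y\in B$ and $x\in N$. We have $y_{(1)}\in B$ and $x_{(1)}\in N$,
and the only degree common to $B$ and $N$ is $0$. So the left side is $yx$. The
right side lies in $q^{-(|x|,|y|)}xy+\sum_{\gamma>0}N_{|x|-\gamma}
B_{|y|-\gamma}$. By induction on degrees $BN=NB$, so $BN$ is a subalgebra.\qed

\sssn\label{example}
\Rem In the untwisted affine case over $\Q(v)$, the algebras
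$T_{\theta_{mx}}(\U^-)$ and their limit $\U^{\si-}$ from [Ar2, Sections 3 and 8]
are adapted to translates of a standard order and to the semi-infinite order
respectively. Indeed, (i) and (ii) follow from Beck's convex PBW bases [Be].
Here the root vectors of positive weight $\beta$ are taken with the factor
$K_\beta^{-1}$ which they have in $T_{\theta_{mx}}(\U^-)$.

\sssn\label{semireg}
Let $A$ be adapted and let $N^*$ be the graded dual of $N$, with $(x\cdot
f)(x')=f(x'x)$. The {\em semiregular module} $S(\mu)$ is $A\ten_NN^*$ with
weights shifted by $\mu$. By (\ref{chBN}), $\ch S(\mu)=\ch M(\mu)$.

\Lemma All weights of $\Tor^B(\kk,S(\mu))$ are $\succeq\mu$, and all weights of
$\Ext_N(\kk,S(\mu))$ are $\preceq\mu$.

\dok
The module $S(\mu)=B\ten N^*$ is $B$-free on $N^*$, which proves the first
claim. Filter it by the height of the degree in $B$. By (\ref{comm}) this is a
filtration by $N$-submodules. On the layer $y\ten N^*$ an element $x\in N$ acts
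as $q^{(|x|,|y|)}x$. After rescaling weight vectors this layer is the injective
module $N^*$, with socle of weight $\mu-|y|\preceq\mu$. Only finitely many
layers contribute to a given weight of $\Ext$.\qed

\section{Mutations of Verma modules}

\subsection{Supports.}
In this section $\A$ is either $\U$, with $\A^\pm=\U^\pm$, or an adapted
subalgebra $A$, with $\A^-=B$ and $\A^+=N$. In the second case $M(z)$ denotes
$A\ten_N\kk(z)$.

Fix $\Lambda=\lambda_0-Q^+$. Let $\D$ be the unbounded derived category of all
weight graded $\A$-modules with weights in $\Lambda$. We use homological
degrees, and $[1]$ raises them by one. By the weights of $X\in\D$ we mean those
of its homology $H(X)$. A set $\Omega\subset\Lambda$ is {\em upper} if it
contains with $z$ all $z'\in\Lambda$ with $z'\ge z$. There are only finitely
many such $z'$. Put
$$
h^-_z(X)=\Tor^{\A^-}(\kk,X)_z,\quad h^+_z(X)=\Ext_{\A^+}(\kk,X)_z,\quad
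\sigma^\pm(X)=\{z\mid h_z^\pm(X)\ne0\}.
$$
The bar complexes computing $h_z^\pm$ are built from one copy of $X_z$ and
finitely many copies of the $X_{z'}$, $z'>z$. So these functors commute with
direct sums, and
\begin{equation}\label{top}
h^\pm_z(X)=H(X)_z\quad\text{if $X$ has no weights }>z.
\end{equation}
Induction from $\A^+$ is exact and left adjoint to restriction. Hence
$h_z^+(X)=\Hom^\bullet_\D(M(z),X)$, and $M(z)$ is compact. Also
$\sigma^-(M(z))=\{z\}$, since $M(z)$ is $\A^-$-free.

\sssn\label{upper}
\Lemma Let $\Omega$ be upper. If $X$ has no weights in $\Omega$, then
$\sigma^\pm(X)\cap\Omega=\emptyset$. If
$\sigma^-(X)\cap\sigma^+(X)\cap\Omega=\emptyset$, then $X$ has no weights in
$\Omega$.

\dok
The first claim is seen on the bar complexes. For the second apply (\ref{top})
to a maximal weight of $X$.\qed

\sssn\label{triangle}
\Prop Let $J\subset\Lambda$.

(i) $\sigma^-(X)\subset J$ if and only if $X$ lies in the localizing subcategory
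generated by the $M(z)$, $z\in J$. In particular $\Hom^\bullet(X,Y)=0$ if
$\sigma^-(X)\cap\sigma^+(Y)=\emptyset$.

(ii) Every $X$ has a unique and functorial triangle $X_J\to X\to X^J$ with
$\sigma^-(X_J)\subset J$ and $\sigma^+(X^J)\cap J=\emptyset$. The functors $X_J$
and $X^J$ are exact and commute with direct sums.

(iii) If $X$ has no weights in an upper set $\Omega$, then $X_J=X_{J\setminus
\Omega}$, and $X_J$, $X^J$ have no weights in $\Omega$.

(iv) For $J'\subset J$ there are triangles $X_{J'}\to X_J\to Z$ and $Z\to
X^{J'}\to X^J$ with $Z=(X_J)^{J'}$. We have $\sigma^-(Z)\subset J$ and
$\sigma^+(Z)\cap J'=\emptyset$. So $Z$ has no weights in any upper set disjoint
from $J\setminus J'$.

\dok
The inclusion of a localizing subcategory generated by a set of compact objects
has a right adjoint [Ne]. This gives a triangle with $X_J$ in the subcategory of
(i) and $\sigma^+(X^J)\cap J=\emptyset$. Objects of that subcategory have
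$\sigma^-\subset J$. If $\sigma^-(X)\subset J$, then also $\sigma^-(X^J)\subset
J$, and $X^J=0$ by Lemma~\ref{upper}. This proves (i). Part (ii) follows from
the vanishing of $\Hom^\bullet$, both support conditions being stable under
sums.

In (iii), the object $X_{J\setminus\Omega}$ has no weights in $\Omega$ by
Lemma~\ref{upper}. Hence neither has $X^{J\setminus\Omega}$. So
$\sigma^+(X^{J\setminus\Omega})$ misses all of $J$, and uniqueness applies. In
(iv) the map $X_{J'}\to X$ factors uniquely through $X_J$. Now use the
octahedral axiom and Lemma~\ref{upper}.\qed

The functors $h^\pm_z$ do not change when $\Lambda$ is enlarged. Hence neither
do these triangles, nor the constructions below.

\subsection{The objects $\W(\mu)$.}
Fix an order. We write $\succ\mu$ for the set $\{z\in\Lambda\mid z\succ\mu\}$,
and similarly for the other inequalities. Define
$$
\W(\mu)=M(\mu)^{\succ\mu}.
$$
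By \ref{triangle}(iii) its weights are $\le\mu$. By (\ref{top}) the object
$M(\mu)_{\succ\mu}$ does not have the weight $\mu$, so $H(\W(\mu))_\mu=\kk$. By
construction $Y=\W(\mu)$ satisfies
\begin{equation}\label{window}
\sigma^-(Y)\subset\{z\succeq\mu\},\qquad\sigma^+(Y)\subset\{z\preceq\mu\}.
\end{equation}

\sssn\label{rigid}
\Lemma Any $Y$ satisfying (\ref{window}) is isomorphic to $\W(\mu)\ten
H(Y)_\mu$.

\dok
By (\ref{top}) the only possible maximal weight of $Y$ is $\mu$, and
$h^+_\mu(Y)=H(Y)_\mu$. So there is a morphism $M(\mu)\ten H(Y)_\mu\to Y$ which
is bijective on homology of weight $\mu$. Since
$\Hom^\bullet(M(\mu)_{\succ\mu},Y)=0$, it factors through $\W(\mu)\ten
H(Y)_\mu$. The cone of the new morphism satisfies (\ref{window}) and does not
have the weight $\mu$. Thus it is zero.\qed

By \ref{triangle}(iv), the object $\gr_\mu X=(X_{\succeq\mu})^{\succ\mu}$
satisfies (\ref{window}). Therefore
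$$
\gr_\mu X\cong\W(\mu)\ten\Phi_\mu(X),\quad\text{where}\quad
\Phi_\mu(X):=H(\gr_\mu X)_\mu .
$$
We call the graded space $\Phi_\mu(X)$ the {\em multiplicity} of $\W(\mu)$ in
$X$, and put $\tau(X)=\{\mu\mid\Phi_\mu(X)\ne0\}$. Note that $\gr_\mu X=0$ if
$\sigma^-(X)\subset\{z\succ\mu\}$ or $\sigma^+(X)\subset\{z\prec\mu\}$. Hence
$\tau(\W(\mu))=\{\mu\}$ and $\Phi_\mu(\W(\mu))=\kk$.

\subsection{D\'evissage.}
Call a homological functor $G$ from $\D$ to graded vector spaces {\em local} if
it commutes with direct sums and kills all objects without weights in some
finite upper set $\Omega$. The functors $H(\cdot)_z$, $h^\pm_z$ and $\Phi_z$ are
local, the last one by \ref{triangle}(iii).

\sssn\label{dev}
\Lemma Let $G$ be local. There are finitely many $\mu$ with $\Phi_\mu(X)\ten
G(\W(\mu))\ne0$, say $\mu_1\succ\ldots\succ\mu_r$. There are graded spaces
$0=G^0,\ldots,G^r=G(X)$ and long exact sequences
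$$
\ldots\to G^{j-1}\to G^j\to\Phi_{\mu_j}(X)\ten G(\W(\mu_j))\to
G^{j-1}[1]\to\ldots
$$
\dok
Such $\mu$ lie in $\Omega$. The sets $\succ\mu$ and $\succeq\mu$ for
$\mu\in\Omega$, together with $\emptyset$ and $\Lambda$, form a finite chain.
Consider the objects $X_J$ for $J$ in this chain. By \ref{triangle}(iv) the
successive cones are the $\gr_\mu X$, $\mu\in\Omega$, and objects without
weights in $\Omega$. Apply $G$.\qed

\sssn\label{closed}
\Cor Let $\epsilon\in\{+,-\}$. Suppose that $\sigma^\epsilon(\W(\mu))\subset J$
for all $\mu\in J$. Then $\sigma^\epsilon(X)\subset J$ if and only if
$\tau(X)\subset J$.

\dok
If $\tau(X)\subset J$, apply the Lemma to $h^\epsilon_z$ for $z\notin J$.
Otherwise let $z$ be maximal in $\tau(X)\setminus J$ with respect to $\le$. Then
only $\mu=z$ contributes to $h^\epsilon_z(X)$, so
$h^\epsilon_z(X)\cong\Phi_z(X)\ne0$.\qed

\section{Quantum Wakimoto modules}
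From now on $\D$ and $\W(\mu)$ refer to $\A=\U$.

\subsection{Restriction to an adapted subalgebra.}
\sssn\label{wak}
\Theorem Let $A$ be adapted to $\prec$.

(i) $\W(\mu)$ is a module, and its restriction to $A$ is $S(\mu)$. In particular
it has the character of $M(\mu)$.

(ii) The functors $\Phi_z$ commute with restriction to $A$.

(iii) $\W(\mu)$ is the only $\U$-module whose restriction to $A$ is $S(\mu)$. It
depends only on the signs of the roots for $\prec$.

\dok
Let $X\in\D$. By the freeness conditions in the definition of $A$,
\begin{gather*}
\Tor^B(\kk,X)=\Tor^{\U^-}(\kk\ten_B\U^-,X),\\
\Ext_N(\kk,X)=\Ext_{\U^+}(\U^+\ten_N\kk,X).
\end{gather*}
The modules $\kk\ten_B\U^-$ and $\U^+\ten_N\kk$ are filtered by height, with
trivial layers of weights $\succeq0$. Only finitely many layers matter in each
weight. Consequently every element of $\sigma^-(X|_A)$ is $\succeq$ some element
of $\sigma^-(X)$, and every element of $\sigma^+(X|_A)$ is $\preceq$ some
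element of $\sigma^+(X)$. So restriction preserves the triangles of
\ref{triangle} for the sets $\succ z$ and $\succeq z$. This proves (ii).

It also shows that $\W(\mu)|_A$ satisfies (\ref{window}). So does $S(\mu)$, by
Lemma~\ref{semireg}. Both have homology $\kk$ in weight $\mu$. By
Lemma~\ref{rigid} for the algebra $A$ they are isomorphic, which proves (i).

If $Y|_A\cong S(\mu)$, then $\tau(Y)=\{\mu\}$ by (ii). By Lemma~\ref{dev} the
module $Y$ satisfies (\ref{window}), so $Y\cong\W(\mu)$. Finally, $A$ is adapted
to all orders with the same signs of roots.\qed

We call $\W(\mu)$ the {\em quantum Wakimoto module}. For a standard order
$A=\U^-$ and $\W(\mu)=M(\mu)$. For the reverse of a standard order we denote it
by $M^\vee(\mu)$. By (\ref{window}), $\sigma^+(M^\vee(\mu))=\{\mu\}$.

\sssn\label{tensor}
\Lemma Let $V$ be a highest weight module. Then $\Phi_z(\W(\mu)\ten V)\cong
V_{z-\mu}$, placed in degree $0$.

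\dok
Take $A$ from Proposition~\ref{exist}. Since $\Delta(A)\subset A\ten\U$, we may
replace $\W(\mu)$ by $S(\mu)$. Consider the map of $A$-modules
$$
A\ten_N(N^*\ten V)\to(A\ten_NN^*)\ten V
$$
that extends the obvious inclusion of $N^*\ten V$. For $b\in B$ it sends $b\ten
f\ten v$ to $b\ten f\ten K_{|b|}^{-1}v$ plus terms of lower degree in $B$. So it
is bijective.

Filter $V$ by the distance from its highest weight. On the resulting layers
$N^*\ten V_\eta$ an element $x\in N$ acts as $q^{-(|x|,\eta)}x\ten1$, so they
are sums of shifts of $N^*$. Hence $S(\mu)\ten V$ has an increasing filtration
with layers $S(\mu+\eta)\ten V_\eta$. Apply the local functor $\Phi_z$.\qed

\subsection{Linkage.}
\sssn\label{norm}
\Lemma Let $\W$ be taken for one order and $\Phi$ for another. If
$\Phi_z(\W(\mu))\ne0$, then $z\le\mu$ and $c(z)=c(\mu)$.

\dok
The inequality follows from \ref{triangle}(iii). The operator $\Cas$ is an
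endomorphism of the identity functor of $\D$. An endomorphism of $X$ extends in
only one way to the triangle $X_J\to X\to X^J$. So if $\Cas$ is a scalar on $X$,
it is the same scalar on $X_J$ and $X^J$. Hence it equals $q^{c(\mu)}$ on
$\gr_z\W(\mu)$. The homology of weight $z$ of this object is nonzero and
consists of singular vectors. Thus $q^{c(z)}=q^{c(\mu)}$.\qed

\sssn\label{link}
\Prop Let $\mu$ be good and $z\in\sigma^-(\W(\mu))$, resp.\
$z\in\sigma^+(\W(\mu))$. Then there is a chain
$$
\mu=\mu_0>\mu_1>\ldots>\mu_r=z,\qquad\mu_j=s_{\beta_j}\cdot\mu_{j-1},
$$
where $r\geq0$, $\beta_j\in R_\mu^+$, and all $\beta_j\prec0$, resp.\ all
$\beta_j\succ0$.

\dok
Extend $\prec$ to $Q\ten\Q$. The {\em slope} of $\gamma\in Q^+\setminus\{0\}$ is
$\gamma/\hgt\gamma$. For a slope $t$ the linear map
$\phi(\gamma)=\gamma-\hgt(\gamma)t$ has kernel $\Q t$. Define two orders $t+$
and $t-$ as follows. An element $\gamma$ is positive for $t\pm$ if
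$\phi(\gamma)\succ0$, or if $\phi(\gamma)=0$ and $\pm\hgt\gamma>0$. Thus a
nonzero element of $Q^+$ is negative for $t+$ if and only if its slope is $\prec
t$. It is negative for $t-$ if and only if its slope is $\preceq t$.

{\em Step 1. If $\mu'\ne\mu$ and $\Phi^{t\pm}_{\mu'}(\W^{t\mp}(\mu))\ne0$, then
$\mu'=s_\beta\cdot\mu<\mu$ for a root $\beta\in R^+_\mu$ of slope $t$.}

Let $Y=\W^{t\mp}(\mu)$. By (\ref{window}) we have $\phi(z-\mu)\succeq0$ on
$\sigma^-(Y)$ and $\phi(z-\mu)\preceq0$ on $\sigma^+(Y)$. So
$\gr^{t\pm}_{\mu'}Y=0$ unless $\phi(\mu'-\mu)=0$. Together with
Lemma~\ref{norm} this shows that $\mu-\mu'$ lies in $Q^+$ and has slope $t$.

There is a positive root $\beta$ of slope $t$, for otherwise
$\W^{t+}(\mu)\cong\W^{t-}(\mu)$ by \ref{wak}(iii). Write $\mu-\mu'=m\beta$ with
$m\in\Q_{>0}$. Lemma~\ref{norm} gives $2(\mu+\rho,\beta)=m(\beta,\beta)$. As
$\mu$ is good, $\beta$ is real. Then $m=\langle\beta^\vee,\mu+\rho\rangle$, and
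$m\in\Z$ because $\beta$ is primitive.

{\em Step 2.} We use induction on $\hgt(\mu-z)$, for all orders at once. Let
$z\ne\mu$ and $\Sigma=\{\gamma\mid0<\gamma\le\mu-z\}$. If two orders give the
same signs to the elements of $\Sigma$, they give the same spaces
$h^\pm_z(\W(\mu))$. This follows from \ref{triangle}(iii),(iv), with the upper
sets $\{z'\not\le\mu\}$ and $\{z'\ge z\}$.

Let $z\in\sigma^-(\W(\mu))$, so that $\mu-z\prec0$. Let $t_1\prec\ldots\prec
t_p$ be the slopes $\prec0$ that occur in $\Sigma$. On $\Sigma$ the signs for
$\prec$ agree with those for $t_p-$, and the signs for $t_j+$ agree with those
for $t_{j-1}-$. For $t_1+$ the element $\mu-z$ is positive, so
$z\notin\sigma^-(\W^{t_1+}(\mu))$. Hence for some $t=t_j$
$$
z\in\sigma^-(\W^{t-}(\mu)),\qquad z\notin\sigma^-(\W^{t+}(\mu)).
$$
Apply Lemma~\ref{dev} to $h_z^-$, the object $\W^{t-}(\mu)$ and the order $t+$.
We obtain $\mu'\ne\mu$ with $\Phi^{t+}_{\mu'}(\W^{t-}(\mu))\ne0$ and
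$z\in\sigma^-(\W^{t+}(\mu'))$. By Step 1, $\mu'=s_\beta\cdot\mu<\mu$ with
$\beta\prec0$, and $\mu'$ is good. By induction there is a chain from $\mu'$ to
$z$ whose roots are negative for $t+$. Their slopes are $\prec t\prec0$, as
required.

For $\sigma^+$ list the slopes $\succ0$ in decreasing order and interchange the
roles of $t+$ and $t-$.\qed

\subsection{Blocks.}
Call $\Xi\subset\Lambda$ {\em saturated} if it is the intersection of $\Lambda$
with a union of orbits of good weights under the dot action of $W_{\lambda_0}$.
By Proposition~\ref{link} and Corollary~\ref{closed}, the conditions
$$
\sigma^-(X)\subset\Xi,\qquad\sigma^+(X)\subset\Xi,\qquad\tau(X)\subset\Xi
$$
are then equivalent, for any order. They define a triangulated subcategory
$\D_\Xi$.

\sssn\label{split}
\Lemma If $\Xi'$ and $\Xi''$ are disjoint and saturated, every
$X\in\D_{\Xi'\cup\Xi''}$ is the direct sum of $X_{\Xi'}\in\D_{\Xi'}$ and
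$X^{\Xi'}\in\D_{\Xi''}$.

\dok
The object $X^{\Xi'}$ lies in $\D_{\Xi'\cup\Xi''}$ and its $\sigma^+$ misses
$\Xi'$. So it lies in $\D_{\Xi''}$, and the triangle splits by
\ref{triangle}(i).\qed

\sssn\label{subq}
\Lemma Let $\Xi$ be saturated and $\mu\in\Xi$. Every simple subquotient of
$M(\mu)$ has its highest weight in $\Xi$, and every subquotient of $M(\mu)$ lies
in $\D_\Xi$.

\dok
Fix $z\notin\Xi$. We show by induction on $\hgt(\mu-z)$ that $L(z)$ is not a
subquotient of $M(\mu)$ and that $h_z^-(L(\mu))=0$. Both claims are trivial
unless $\mu\ge z$.

Consider the defining triangle $Z\to M(\mu)\to M^\vee(\mu)$. All singular
vectors of $M^\vee(\mu)$ have weight $\mu$. So the image of $M(\mu)$ is
$L(\mu)$, and $H_0(Z)$ is the maximal submodule $M'\subset M(\mu)$. The set
$\sigma^-(Z)$ consists of weights $\mu'\in\Xi$ with $\mu'<\mu$. The objects
whose homology has no subquotient $L(z)$ form a localizing subcategory. By
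induction it contains these $M(\mu')$, hence it contains $Z$ by
\ref{triangle}(i). This proves the first claim, for every $z\notin\Xi$ at this
height or less.

The simple quotients $L(\mu')$, $\mu'\ge z$, in a local composition series of
$M'$ therefore have $\mu'\in\Xi$ and $\mu'<\mu$. By induction $h_z^-(M')=0$.
Since $h^-_z(M(\mu))=0$, we get $h_z^-(L(\mu))=0$. The statement about arbitrary
subquotients follows from \ref{series}.\qed

\section{Multiplicities of Wakimoto modules in a simple module}
Let $\lambda$ be regular dominant and $\Xi=W_\lambda\cdot\lambda$. By
(\ref{drop}) the map $x\mapsto x\cdot\lambda$ is injective and
$\Xi\subset\lambda-Q^+$. By Lemma~\ref{subq}, $L(\lambda)\in\D_\Xi$.

\subsection{Translation to a wall.}
Fix $\beta\in\Pi_\lambda$ and put $s=s_\beta$,
$n=\langle\beta^\vee,\lambda+\rho\rangle$.

There are $w\in W$ and $i\in I$ with $\beta=w\alpha_i$ and
$w^{-1}R_\lambda^+\subset R^+$. Indeed, if $\beta$ is not simple, choose $j$
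with $(\beta,\alpha_j)>0$. Then $s\alpha_j$ is a negative root, so
$\alpha_j\notin R_\lambda$. Hence $s_j$ maps $R^+_\lambda$ onto
$R^+_{s_j\lambda}$, and maps $\beta$ to an element of $\Pi_{s_j\lambda}$ of
smaller height. Induction gives $w$.

Put $V=L(n\omega_i)$, $\nu=ws_i(n\omega_i)$ and $\lambda'=\lambda+\nu$. Then
$\langle\beta^\vee,\nu\rangle=-n$. For the other $\gamma\in R^+_\lambda$ we have
$\langle\gamma^\vee,\nu\rangle\ge0$, because $s_iw^{-1}\gamma\in R^+$. So
$\lambda'+\rho$ vanishes on $\beta^\vee$ and is positive on all these
$\gamma^\vee$. By (\ref{drop}), for $u\in W_\lambda$ the element
$\lambda'-u\cdot\lambda'$ is a sum of roots from $R^+_\lambda$, and it is zero
only for $u\in\{1,s\}$.

By \ref{rankone} the character of $V$ is $W$-invariant. So $\dim V_{x\nu}=1$ for
$x\in W$, and each weight $\eta$ of $V$ is conjugate to a dominant weight $\le
n\omega_i$. It follows that $(\eta,\eta)\le(\nu,\nu)$, and that
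$(\eta,\gamma)\in\Z_{\ge0}$ for positive imaginary roots $\gamma$. In particular
all weights $x\cdot\lambda+\eta$, $x\in W_\lambda$, are good.

\sssn\label{jantzen}
\Lemma If $x,y\in W_\lambda$ and $x\cdot\lambda+\eta=y\cdot\lambda'$ for a
weight $\eta$ of $V$, then $y\in\{x,xs\}$ and $\eta=x\nu$.

\dok
Applying $x^{-1}$, we may assume that $x=1$. Then $\eta=\nu-\zeta$, where
$\zeta=\lambda'-y\cdot\lambda'$. The weights $\lambda+\rho+\eta$ and
$\lambda+\rho+\nu$ are conjugate, so
$(\eta,\eta)-(\nu,\nu)=2(\lambda+\rho,\zeta)$. The left side is $\le0$, and the
right side is positive unless $\zeta=0$.\qed

\sssn\label{kill}
\Lemma For every order and every $x\in W_\lambda$ we have
$\Phi_{x\cdot\lambda'}(L(\lambda)\ten V)=0$.

\dok
Let $\Xi'=W_\lambda\cdot\lambda'$, and let $\Xi''$ consist of the remaining good
weights in $\lambda+n\omega_i-Q^+$. Let $X\in\D_\Xi$. The functors
$\Phi_z(\cdot\ten V)$ are local, so Lemmas~\ref{dev} and~\ref{tensor} show that
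$X\ten V\in\D_{\Xi'\cup\Xi''}$. By Lemma~\ref{split}, $TX:=(X\ten V)_{\Xi'}$ is
a direct summand of $X\ten V$, with the same multiplicities $\Phi_z$ for
$z\in\Xi'$. In particular $T$ takes modules from $\D_\Xi$ to modules, and it is
exact on them. We must prove that $TL(\lambda)=0$.

Use a standard order. By Lemmas~\ref{tensor} and~\ref{jantzen} the only nonzero
multiplicity of $TM(x\cdot\lambda)$ is $\Phi_{x\cdot\lambda'}=\kk$. So
$TM(x\cdot\lambda)\cong M(x\cdot\lambda')$ by Lemmas~\ref{dev} and~\ref{rigid}.

The function $d(X)=\dim(TX)_{\lambda'}$ is additive on subquotients of the
modules $M(x\cdot\lambda)$, by Lemma~\ref{subq}. It vanishes on modules without
weights $\ge\lambda'-n\omega_i$. On $M(x\cdot\lambda)$ it equals $1$ for
$x\in\{1,s\}$ and $0$ otherwise. Hence $d(L(x\cdot\lambda))=0$ for
$x\notin\{1,s\}$. A local composition series of $M(s\cdot\lambda)$ now gives
$d(L(s\cdot\lambda))=1$. By Lemma~\ref{singular}, $L(s\cdot\lambda)$ is a
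subquotient of the maximal submodule of $M(\lambda)$. Therefore
$d(L(\lambda))=0$. So $TL(\lambda)$ is a quotient of $M(\lambda')$ without the
weight $\lambda'$, and it is zero.\qed

\subsection{The multiplicities.}
\sssn\label{kostant}
\Prop For every order, $\Phi_{x\cdot\lambda}(L(\lambda))=\kk[\ell_\prec(x)]$ for
$x\in W_\lambda$, and $\Phi_z(L(\lambda))=0$ for $z\notin\Xi$.

\dok
The second claim holds because $L(\lambda)\in\D_\Xi$. For $x=1$ the first one
follows from Lemma~\ref{dev} applied to $H(\cdot)_\lambda$. Let $s$ be a simple
reflection of $W_\lambda$ and suppose that $xs\cdot\lambda\prec x\cdot\lambda$.
Apply Lemma~\ref{dev} to $L(\lambda)$ and $G=\Phi_{x\cdot\lambda'}(\cdot\ten
V)$. By Lemmas~\ref{tensor} and~\ref{jantzen}, $G(\W(y\cdot\lambda))$ is $\kk$
for $y\in\{x,xs\}$ and zero for the other $y\in W_\lambda$. By
Lemma~\ref{kill}, $G(L(\lambda))=0$. The long exact sequence gives
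$$
\Phi_{xs\cdot\lambda}(L(\lambda))\cong\Phi_{x\cdot\lambda}(L(\lambda))[1].
$$
By Lemma~\ref{length}(ii), the claims for $x$ and for $xs$ are thus equivalent.
Since the simple reflections generate $W_\lambda$, we are done.\qed

\section{The semi-infinite BGG resolution and semiinfinite homology}

\subsection{The resolution.}
\sssn\label{main}
\Theorem Let $\lambda$ be regular dominant and let $\prec$ be any order.

(i) There is a complex of $\U$-modules $C^\prec_\bullet(\lambda)$ with
$$
C^\prec_n(\lambda)=\bigoplus_{x\in W_\lambda,\ \ell_\prec(x)=n}
\W(x\cdot\lambda),\qquad n\in\Z,
$$
such that $H_0\cong L(\lambda)$ and $H_n=0$ for $n\ne0$. It is unique up to
isomorphism.

(ii) Let $\prec'$ be an order such that $\beta\prec0$ implies $\beta\prec'0$ for
$\beta\in R_\lambda^+$. Then there is a quasiisomorphism
$C^\prec_\bullet(\lambda)\to C^{\prec'}_\bullet(\lambda)$. These morphisms are
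compatible with composition. Such a morphism is bijective in weight $z$ if
$\ell_\prec(x)=\ell_{\prec'}(x)$ for all $x$ with $x\cdot\lambda\ge z$.

\dok
Put $L=L(\lambda)$ and $J_n=\{x\cdot\lambda\mid\ell_\prec(x)\le n\}$. Let
$\ell_\prec(x)=n$. Proposition~\ref{link} and Lemma~\ref{length}(i) give
\begin{equation}\label{mono}
\begin{aligned}
\sigma^-(\W(x\cdot\lambda))&\subset\{x\cdot\lambda\}\cup J_{n-1},\\
\sigma^+(\W(x\cdot\lambda))&\subset\{x\cdot\lambda\}\cup(\Xi\setminus J_n).
\end{aligned}
\end{equation}
Consider the tower of objects $L_n=L_{J_n}$ and the triangles $L_{n-1}\to L_n\to
Z_n$ of \ref{triangle}(iv).

{\em The layers.} Both $L$ and $L_n$ lie in $\D_\Xi$, so
$\sigma^+(L^{J_n})\subset\Xi\setminus J_n$. By (\ref{mono}) and
Corollary~\ref{closed} we have $\tau(L_n)\subset J_n$ and
$\tau(L^{J_n})\subset\Xi\setminus J_n$. So $\Phi_z(L_n)$ equals $\Phi_z(L)$ for
$z\in J_n$ and is zero otherwise. By Proposition~\ref{kostant}, $\Phi_z(Z_n)$ is
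$\kk[n]$ for $z\in J_n\setminus J_{n-1}$ and zero otherwise.

For $z\in J_n\setminus J_{n-1}$, Lemma~\ref{dev} and (\ref{mono}) now give
$h^+_z(Z_n)=\kk[n]$. Choose a generator $M(z)[n]\to Z_n$. We have
$\sigma^-(M(z)_{\succ z})\subset J_{n-1}$ by (\ref{mono}), while $\sigma^+(Z_n)$
misses $J_{n-1}$. So the generator factors through $\W(z)[n]$. Summing over $z$,
we obtain
$$
f:\ C^\prec_n(\lambda)[n]\to Z_n .
$$
By (\ref{mono}) the map $h_z^+(f)$ is bijective for all $z\in J_n$. Thus the
cone of $f$ has $\sigma^-\subset J_n$ and $\sigma^+\cap J_n=\emptyset$. It
vanishes by Lemma~\ref{upper}.

{\em The complex.} The homology spectral sequence of the tower consists of
$\U$-modules. By Theorem~\ref{wak}(i) its first page has a single row. This row
is a complex with terms $H_n(Z_n)=C^\prec_n(\lambda)$ and differential
$$
H_n(Z_n)\to H_{n-1}(L_{n-1})\to H_{n-1}(Z_{n-1}).
$$
Fix a weight $z$. Only finitely many elements of $\Xi$ are $\ge z$. By
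Lemma~\ref{upper} the object $L_n$ does not have the weight $z$ for $n\ll0$, and
$L^{J_n}$ does not have it for $n\gg0$. So in each weight the tower is finite,
and the spectral sequence converges to $L$. This proves existence.

{\em Uniqueness.} Let $C$ be any complex with these terms and this homology.
Then $C\cong L$ in $\D$. By (\ref{mono}) the subcomplex of terms of degree $\le
n$ has $\sigma^-\subset J_n$, and the quotient has $\sigma^+\cap J_n=\emptyset$.
By \ref{triangle}(ii) these subcomplexes form a tower isomorphic to $(L_n)$. The
first page of its spectral sequence is $C$.

(ii) We have $\ell_{\prec'}\le\ell_\prec$, so $J_n\subset J'_n$. There are
unique morphisms $L_{J_n}\to L_{J'_n}$ over $L$, and they form a morphism of
towers. They extend uniquely to the layers, since
$\Hom^\bullet(L_{J_{n-1}},Z'_n)=0$. The induced morphism of first pages is the
required one, and uniqueness gives compatibility with composition. The last
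claim follows from \ref{triangle}(iv).\qed

\sssn\label{limit}
\Cor Let $\prec_m$ be orders such that the sets $\{\beta\in
R^+\mid\beta\prec_m0\}$ increase, with union $\{\beta\in R^+\mid\beta\prec0\}$.
Then $C^\prec_\bullet(\lambda)=\varinjlim C^{\prec_m}_\bullet(\lambda)$, and the
system stabilizes in each weight.\qed

In particular this applies to the semi-infinite order and the translates of a
standard order by the elements $\theta_{mx}$ of Remark~\ref{example}. For these
translates the terms are the modules that are semiregular over
$T_{\theta_{mx}}(\U^-)$. So we obtain a system of quantum twisted BGG
resolutions whose limit is the semi-infinite one, as asked for in [Ar2].

\subsection{Semiinfinite homology.}
We use the functor defined in [Ar2, Section 4]. It is attached to a
$\Z$-graded algebra $A=B\ten N$ satisfying conditions (i)--(vi) of that section.
An adapted algebra, graded by height, satisfies them. Conditions (i)--(v) are
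the statements on gradings and on the bijectivity of the two multiplication
maps. Condition (vi) reduces to the bijectivity of the multiplication map
$B\ten\overline N^*\to\Hom_B(A/B,B)$, where $\overline N$ is the augmentation
ideal. By (\ref{comm}) this map is triangular with invertible diagonal.

An algebra $A^\sharp\cong N^{\mathrm{opp}}\ten B^{\mathrm{opp}}$ acts on
$S=S(0)$. In our case it has a trivial module $\kk$, since its weights are
$\preceq0$ and its zero weight space is $\kk$. We need two properties of
$\Tor^A_{\si+\bullet}(\kk,\cdot)$. It is defined on the derived category of
complexes whose $n$-th term lives in degrees $\le a-b|n|$, for some $a$ and some
$b>0$. On such a complex of direct sums of shifts of $S$ it is computed by
applying termwise the functor $\Hom_A(S,\cdot)\ten_{A^\sharp}\kk$, which takes
$S$ to $\kk$.

\sssn\label{final}
\Cor Let $A$ be adapted to $\prec$ and let $\lambda$ be regular dominant. Then,
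as weight graded spaces,
$$
\Tor^A_{\si+n}(\kk,L(\lambda))=
\bigoplus_{x\in W_\lambda,\ \ell_\prec(x)=n}\kk(x\cdot\lambda).
$$
\dok
By Theorem~\ref{wak} the terms of $C^\prec_\bullet(\lambda)$ are sums of the
$A$-modules $S(x\cdot\lambda)$. By (\ref{drop}) we have
$\hgt(\lambda-x\cdot\lambda)\ge|\ell_\prec(x)|$, so the condition on degrees
holds. The functor above replaces $S(x\cdot\lambda)$ by $\kk(x\cdot\lambda)$.
The resulting differential is zero, because the weights $x\cdot\lambda$ are
distinct.\qed

\sssn
\Rem All the results hold for $U(\g)$ over $\CC$, with $\Gamma=\CC$. One takes
$A=U(\bigoplus_{\beta\prec0}\g_\beta)$, the additive Casimir operator, and
replaces by $1$ the factors $K_\gamma$ and the powers of $q$ in the coproduct
and in (\ref{comm}). The statements of Section 3 used later then follow from the
PBW theorem and from [K], and in Lemma~\ref{singular} the minors become ordinary
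polynomials. Sections 4--7 use nothing else about $\U$.

\sssn
\Rem The assumption on $q$ cannot be dropped. For $\mathfrak{sl}_2$ at a root of
unity with $q^2\ne1$ we have $\U^-=\kk[F]/(F^l)$, and $\Tor^{\U^-}(\kk,\kk)$ is
nonzero in every degree.

In affine type goodness means that $(\lambda+\rho,\delta)\notin\Q_{\le0}$. At a
noncritical level it follows from the condition on real roots in \ref{dominant}
as soon as $R_\lambda\neq\emptyset$: at a negative rational level the integral
roots $\beta+m\delta$ with $m\gg0$ would violate that condition. In indefinite
type we have not proved Theorem~\ref{main} under the weaker hypothesis that
$2(\lambda+\rho,\gamma)\ne(\gamma,\gamma)$ for all positive imaginary roots
$\gamma$.

\section*{References}
\noindent
{[A]} T.~Arakawa. {\it Two-sided BGG resolutions of admissible
representations.} Represent. Theory {\bf 18} (2014), 183--222.\\
{[AOS]} H.~Awata, S.~Odake, J.~Shiraishi. {\it Free boson realization of
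$U_q(\widehat{sl}_N)$.} Comm. Math. Phys. {\bf 162} (1994), 61--83.\\
{[Ar1]} S.~Arkhipov. {\it A new construction of the semi-infinite BGG
resolution.} Preprint q-alg/9605043.\\
{[Ar2]} S.~Arkhipov. {\it Semiinfinite cohomology of quantum groups II.}
Preprint q-alg/9610020.\\
{[Be]} J.~Beck. {\it Convex bases of PBW type for quantum affine algebras.}
Comm. Math. Phys. {\bf 165} (1994), 193--199.\\
{[Bo]} A.~Bondal. {\it Representations of associative algebras and coherent
sheaves.} Math. USSR Izv. {\bf 34} (1990), 23--42.\\
{[Bz]} R.~Bezrukavnikov. {\it Cohomology of tilting modules over quantum groups
and $t$-structures on derived categories of coherent sheaves.} Invent. Math.
{\bf 166} (2006), 327--357.\\
{[D]} M.~Dyer. {\it Hecke algebras and shellings of Bruhat intervals II: twisted
Bruhat orders.} Contemp. Math. {\bf 139} (1992), 141--165.\\
{[FF]} B.~Feigin, E.~Frenkel. {\it Affine Kac--Moody algebras and semi-infinite
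flag manifolds.} Comm. Math. Phys. {\bf 128} (1990), 161--189.\\
{[HK]} I.~Heckenberger, S.~Kolb. {\it On the Bernstein--Gelfand--Gelfand
resolution for Kac--Moody algebras and quantized enveloping algebras.} Preprint
math/0605460.\\
{[J1]} J.~C.~Jantzen. {\it Lectures on quantum groups.} AMS, 1996.\\
{[J2]} J.~C.~Jantzen. {\it Moduln mit einem h\"ochsten Gewicht.} Lecture Notes
in Math. {\bf 750}, Springer, 1979.\\
{[K]} V.~Kac. {\it Infinite dimensional Lie algebras.} Third edition, Cambridge
Univ. Press, 1990.\\
{[Kh]} V.~Kharchenko. {\it Triangular decomposition of right coideal
subalgebras.} Preprint arXiv:1012.5057.\\
{[Ko]} H.~Konno. {\it BRST cohomology in quantum affine algebra
$U_q(\widehat{sl}_2)$.} Mod. Phys. Lett. A {\bf 9} (1994), 1253--1265.\\
{[KT]} M.~Kashiwara, T.~Tanisaki. {\it Kazhdan--Lusztig conjecture for
symmetrizable Kac--Moody Lie algebras III.} Asian J. Math. {\bf 2} (1998),
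779--832.\\
{[KW]} V.~Kac, M.~Wakimoto. {\it Modular invariant representations of
infinite-dimensional Lie algebras and superalgebras.} Proc. Nat. Acad. Sci. USA
{\bf 85} (1988), 4956--4960.\\
{[L]} G.~Lusztig. {\it Introduction to quantum groups.} Birkh\"auser, 1993.\\
{[M]} F.~Malikov. {\it Quantum groups: singular vectors and BGG resolution.}
RIMS preprint, 1991.\\
{[Ne]} A.~Neeman. {\it The connection between the $K$-theory localization
theorem of Thomason, Trobaugh and Yao and the smashing subcategories of
Bousfield and Ravenel.} Ann. Sci. \'Ec. Norm. Sup. {\bf 25} (1992), 547--566.\\
{[Ng]} A.~Negu\c{t}. {\it A new new coproduct on quantum loop algebras.}
Preprint arXiv:2602.01130.\\
{[We]} B.~Webster. {\it Rouquier's conjecture and diagrammatic algebra.}
Preprint arXiv:1306.0074.

\end{document}
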